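\documentclass[reprint,twocolumn,amsmath,amssymb,aps,pra]{revtex4-2}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spec}{\operatorname{spec}}

\begin{document}

\title{Permanent blockade in the trapped-ion nonlinear quantum Rabi model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the trapped-ion realization of the nonlinear quantum Rabi model without the vibrational rotating-wave approximation and to all orders in the Lamb-Dicke parameter. The motional blockade of this model was derived by discarding sidebands that jump over the barrier. We prove that, for generic couplings of any strength, it nevertheless persists for all times. The population that crosses the barrier stays of order $(\Omega/\nu)^2$, with $\Omega$ the Rabi frequency and $\nu$ the trap frequency, and this order is optimal. The result holds for large ratios $q$ of the trap frequency to the simulated mode frequency, outside a set of measure $e^{-cq\ln q}$. For every large ratio it holds up to times $e^{cq\ln q}$. Moreover, a small error in the Lamb-Dicke parameter adds a leakage that does not grow with time. These properties follow from a more general one: each nondegenerate eigenstate of a parity chain of the model continues to an exact Floquet state of the driven ion.
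\end{abstract}

\maketitle

\section{Introduction}

The quantum Rabi model, in which a two-level system exchanges energy with one bosonic mode, lies behind most descriptions of light-matter interaction~\cite{Rabi,JC}. Its ultrastrong and deep strong coupling regimes~\cite{Casanova} can be reached with a trapped ion, by driving the red and blue motional sidebands slightly off resonance~\cite{Pedernales,Lv}. Outside the Lamb-Dicke (LD) regime, the sideband couplings become oscillating functions of the phonon number~\cite{Vogel}. Their zeros have been proposed as a way to create trapping states~\cite{Wallentowitz} and to truncate the motional Hilbert space~\cite{Rangan}. Cheng \textit{et al.}~\cite{Cheng} combined both ingredients in the nonlinear quantum Rabi model (NQRM). They showed that a zero of the coupling at a Fock state $|N\rangle$ is a barrier that the dynamics never crosses, and proposed it as a motional filter. Nonlinear sidebands have since become a tool for reservoir engineering~\cite{Rojkov,Simoni}.

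The barrier, however, belongs to the model that remains after the vibrational rotating-wave approximation (RWA). The discarded terms contain the higher sidebands, which jump over it. Corrections to the vibrational RWA have been examined numerically and perturbatively~\cite{Must,Lizuain}, and the rigorous error bounds for RWAs and high-frequency expansions in Refs.~\cite{Taming,BHLR} grow with time. Time-uniform bounds are available for static perturbations of gapped systems~\cite{Eternal}, but the quasienergies of a driven oscillator are typically dense~\cite{Hone}. Kolmogorov-Arnold-Moser methods overcome this difficulty for a spinless oscillator under a weak nonresonant drive~\cite{Wang,GT,LiangLuo,Haus}, and single Floquet states have been constructed for systems with growing level spacings~\cite{DSV}. These theorems do not cover the simulation of the NQRM. There the oscillator is coupled to a spin, the drive is nearly resonant, and the coupling may exceed the detuning. To our knowledge, it has remained open whether the barrier of the actual ion survives at long times.

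In this article, we show that it does. We first recall how the NQRM arises from the ion-laser Hamiltonian. We then state that its eigenstates continue to exact Floquet states of the ion, and deduce a bound on the leakage through the barrier that is uniform in time and of optimal order. For the proof, we map the driven ion onto a chain in which resonant regions are separated by long classically forbidden ones, and construct the Floquet states one region at a time. Finally, we bound the set of trap frequencies that must be excluded, and identify explicit frequencies that lie outside it.

\section{Nonlinear Quantum Rabi Model in a Driven Ion}

We consider a two-level ion of transition frequency $\omega_0$ in a trap of frequency $\nu$ ($\hbar=1$). As in Ref.~\cite{Cheng}, it is driven by two tones of Rabi frequency $\Omega>0$ and LD parameter $\eta>0$, at the frequencies $\omega_0-\omega_0^{\rm R}\pm(\nu-\omega^{\rm R})$. Here, $\omega^{\rm R}>0$ and $\omega_0^{\rm R}$ are the simulated mode and qubit frequencies. We use units with $\omega^{\rm R}=1$ and write
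\begin{equation}
\epsilon=\omega_0^{\rm R},\quad \omega=\nu-1,\quad \hat n=a^\dag a,\quad x=a+a^\dag .
\end{equation}
After the optical RWA, and in the frame rotating at the mean laser frequency, the Hamiltonian is
\begin{equation}\label{H}
H(t)=\nu\hat n+\frac{\epsilon}{2}\sigma_z+\Omega\cos(\omega t)\big(\sigma^+e^{i\eta x}+{\rm H.c.}\big).
\end{equation}
We make no further approximation. If $U_H(t)$ is the propagator of Eq.~(\ref{H}) from time $0$, the evolution in the frame of the simulation is $U(t)=e^{i\omega t\hat n}U_H(t)$. This change of frame does not affect the phonon statistics.

The sideband couplings are given by Laguerre polynomials~\cite{Vogel},
\begin{equation}\label{FC}
\langle n+r|e^{i\eta x}|n\rangle=e^{-\eta^2/2}(i\eta)^r\sqrt{\frac{n!}{(n+r)!}}\,L_n^{(r)}(\eta^2).
\end{equation}
The vibrational RWA keeps only the first sidebands and replaces $U(t)$ by the evolution under
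\begin{equation}\label{NQRM}
H_{\rm nQRM}=\hat n+\frac{\epsilon}{2}\sigma_z+ig(\sigma^+-\sigma^-)(f_1a+a^\dag f_1),
\end{equation}
with $g=\eta\Omega/2$ and $f_1(n)=e^{-\eta^2/2}L_n^{(1)}(\eta^2)/(n+1)$.

Like the linear model~\cite{Casanova}, Eq.~(\ref{NQRM}) splits into two parity chains, labeled by $s=\pm1$. Chain $s$ is spanned by the states $|n,s_n\rangle$, where $s_n=s(-1)^n$ is the eigenvalue of $\sigma_z$. On it, $H_{\rm nQRM}$ is a tridiagonal matrix $J_s$ with
\begin{equation}\label{J}
(J_s)_{nn}=n+\frac{s_n\epsilon}{2},\qquad (J_s)_{n+1,n}=is_{n+1}g\beta_n ,
\end{equation}
where $\beta_n=\sqrt{n+1}f_1(n)$. Since $|g\beta_n|\le\Omega/2$, the spectrum of $J_s$ is discrete. If no $\beta_n$ vanishes, an eigenvector is fixed by its first component, so all eigenvalues are simple. If $f_1(N)=0$, the chains break, and the projector $P_N$ onto the $2(N+1)$ states with $n\le N$ commutes with $H_{\rm nQRM}$. This is the barrier of Ref.~\cite{Cheng}.

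We keep $\eta$, $\Omega$ and $\epsilon$ fixed, with no restriction on their size, and take $\nu$ large. In the laboratory, this amounts to lowering the Rabi frequency and both detunings by a common factor in a given trap. Throughout, $q=\lfloor\nu\rfloor$, and $C$ denotes constants that do not depend on $\nu$, on time, or on any running index. Their value may change from line to line.

\section{Permanent Motional Blockade}

Our central result relates the spectrum of the NQRM to the exact dynamics of the ion.

\begin{theorem}\label{T1}
Let $\lambda$ be a simple eigenvalue of $J_s$, with normalized eigenvector $\varphi$ and at distance $\Delta$ from the rest of $\spec J_s$. There are an integer $q_0$ and a set $\mathcal B\subset[q_0,\infty)$, whose part in each interval $[q,q+1)$ has outer measure at most $q^{-q/11}$, with the following properties.

(a) For every $\nu\ge q_0$ there is a real $E$ with $|E-\lambda|\le C/\nu$ such that, for all $t$,
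\begin{equation}\label{main}
\|U(t)\varphi-e^{-iEt}\varphi\|\le \frac{C}{\nu}+|t|\,q^{-q/5}.
\end{equation}

(b) If $\nu\notin\mathcal B$, then $E$ can be chosen so that the last term is absent. Moreover, there is an exact solution $U(t)\chi(0)=e^{-iEt}\chi(t)$, where $\chi$ has period $2\pi/\omega$ and $\|\chi(t)-\varphi\|\le C/\nu$ for all $t$.

(c) If $\kappa=\dist(\lambda,\mathbb Z\pm\epsilon/2)>0$, then $\mathcal B$ contains no integer.

The constants $C$ and $q_0$ depend only on upper bounds for $\Omega$, $|\epsilon|$, $|\lambda|$, $\eta$, $1/\eta$, $1/\Delta$ and, in (c), $1/\kappa$.
\end{theorem}

The proof occupies Secs.~\ref{S4}--\ref{S6}. No barrier is assumed here. In particular, when $f_1$ has no zero the theorem applies to every eigenstate of the NQRM, inside or outside the LD regime.

We now choose $\eta=\eta_N$ such that $f_1(N)=0$. We call the barrier \textit{nondegenerate} if each of the $2(N+1)$ levels below it is a simple eigenvalue of its whole chain $J_s$. We show below that this is the generic situation.

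\begin{theorem}\label{T2}
Suppose that the barrier is nondegenerate. For $\eta$ close enough to $\eta_N$, for $\nu$ large enough, and for all $t$,
\begin{align}\label{block}
&\|U(t)P_NU^\dag(t)-P_N\|\nonumber\\
&\qquad\le C\big(\nu^{-1}+|\eta-\eta_N|+|t|\,q^{-q/5}\big).
\end{align}
The last term is absent for all $\nu$ outside an $\eta$-dependent set of outer measure at most $2(N+1)q^{-q/11}$ in each $[q,q+1)$. If none of the levels below the barrier lies in $\mathbb Z\pm\epsilon/2$, it is absent for every large integer $\nu$.
\end{theorem}

To derive this from Theorem~\ref{T1}, we note that $|\partial_\eta\langle n+1|e^{i\eta x}|n\rangle|\le\sqrt{2n+1}$. A change of $\eta$ at fixed $\Omega$ therefore perturbs $J_s$ by an operator whose size relative to $\hat n+1$ is at most $C|\eta-\eta_N|$. By regular perturbation theory~\cite{Kato}, the $2(N+1)$ levels stay simple, with a uniform gap. The projector $P$ onto their eigenvectors $\varphi_k$ obeys $\|P-P_N\|\le C|\eta-\eta_N|$. We apply Theorem~\ref{T1} to each $\varphi_k$, take the union of the excluded sets, and define $\tilde H=\sum_kE_k|\varphi_k\rangle\langle\varphi_k|$. Then
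\begin{equation}\label{eff}
\|U(t)P-e^{-i\tilde Ht}P\|\le C\big(\nu^{-1}+|t|\,q^{-q/5}\big),
\end{equation}
with no last term outside that union. Since $e^{-i\tilde Ht}$ commutes with $P$, the norm of $UPU^\dag-P$ is at most twice the left-hand side, and Eq.~(\ref{block}) follows.

The left-hand side of Eq.~(\ref{block}) bounds both $\|(1-P_N)UP_N\|$ and $\|P_NU(1-P_N)\|$. Hence, for the admitted values of $\nu$, any state that starts on one side of the barrier is found on the other side with probability
\begin{equation}\label{leak}
p_{\rm leak}(t)\le C\big(\nu^{-1}+|\eta-\eta_N|\big)^2\quad\text{for all }t .
\end{equation}
This includes initial states of arbitrarily high energy. For the remaining values of $\nu$, the same bound holds while $|t|\le q^{q/5-1}$. Equation~(\ref{eff}) adds that the motion below the barrier is that of the NQRM, with energies shifted by $O(1/\nu)$. Furthermore, for the admitted $\nu$, the vectors $\chi_k(0)$ span a space of dimension $2(N+1)$ that is exactly invariant under one period of the drive. In this dressed basis the blockade is perfect.

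The order $\nu^{-2}$ in Eq.~(\ref{leak}) cannot be improved. We take $\eta=\eta_N$, start from $|N,\downarrow\rangle$, and wait a time $t=\pi/\omega$. In the interaction picture of $\nu\hat n+\epsilon\sigma_z/2$, the Dyson terms beyond first order add up to $O(\nu^{-2})$ in norm. The first-order amplitude of $|N+2,\uparrow\rangle$ contains the integral
\begin{equation}
\int_0^{\pi/\omega}\cos(\omega t)e^{i(2\nu+\epsilon)t}dt=\frac{4i}{3\nu}+O(\nu^{-2}).
\end{equation}
The population of that state is thus
\begin{equation}
\frac{16}{9}\,\big|\langle N+2|e^{i\eta x}|N\rangle\big|^2\,\frac{\Omega^2}{\nu^2}+O(\nu^{-3}).
\end{equation}
The matrix element is proportional to $L_N^{(2)}(\eta_N^2)$. It does not vanish, because $L_N^{(2)}=L_N^{(1)}-(L_N^{(1)})'$ and the zeros of $L_N^{(1)}$ are simple.

We finally show that, \textit{for any $N$, $\eta_N$ and $\epsilon$, the barrier is nondegenerate for all $g>0$ outside a set with no finite accumulation point}. The zeros of $\beta_n$ cut $J_s$ into blocks, and for $g>0$ the eigenvalues within a block are simple. The eigenvalues of each block form real-analytic branches $\lambda_n(g)$, with $\lambda_n(0)=n+s_n\epsilon/2$ and uniformly bounded slopes~\cite{Kato}. On a bounded range of $g$, only finitely many of them can meet a branch with $n\le N$. It is therefore enough to check that two branches $n<n'$ from different blocks are not identical.

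They differ at $g=0$ unless $r=n'-n$ is odd and equal to $s_n\epsilon$. In that case each of the two levels is simple within its block at $g=0$, and their second-order shifts are $g^2$ times
\begin{equation}
\frac{\beta_n^2}{r-1}+\frac{\beta_{n-1}^2}{r+1}
\quad\text{and}\quad
-\frac{\beta_{n'}^2}{r+1}-\frac{\beta_{n'-1}^2}{r-1}.
\end{equation}
Here $\beta_{-1}=0$, and for $r=1$ the terms with $r-1$ are absent, since then $\beta_n=0$. We have $\beta_0\ne0$, and consecutive Laguerre polynomials have no common zero. The two shifts are thus nonzero and of opposite sign, which proves the claim.

As an example, Ref.~\cite{Cheng} uses $\epsilon=0$ and the smallest zero for $N=7$, at $\eta_7\simeq0.679$. For the smallest zero, interlacing gives $\beta_n\neq0$ for $n<N$. If $N$ is also odd, the off-diagonal part of the lower block is invertible, so no branch below the barrier is constant in $g$. Outside a discrete set of couplings, these levels then also avoid $\mathbb Z\pm\epsilon/2$. In that example it therefore suffices, for generic $g$, to make $\nu/\omega^{\rm R}$ a large integer in order to obtain a permanent blockade.

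\section{Floquet Chain of the Driven Ion}\label{S4}

We now begin the proof of Theorem~\ref{T1}, increasing $q_0$ whenever needed. Following the Floquet-space method~\cite{Sambe}, we look for solutions $e^{-iEt}\Psi(t)$ of the Schr\"odinger equation for $H(t)$, with
\begin{equation}\label{Psi}
\Psi(t)=\sum_{m\in\mathbb Z}e^{-im\omega t}\,\psi_m\otimes|s_m\rangle .
\end{equation}
Each $\psi_m$ is a motional state, $m$ counts the absorbed drive quanta, and $s_m=s(-1)^m$ because every absorption or emission flips the spin. The Schr\"odinger equation becomes $K\psi=E\psi$ on the space of square-summable sequences $\psi=(\psi_m)$, where
\begin{align}
K&=\nu\hat n-\omega\hat m+S+W=\nu\hat p+\hat m+S+W,\label{K}\\
(W\psi)_m&=\frac{\Omega}{2}D_m(\psi_{m-1}+\psi_{m+1}).
\end{align}
Here $\hat p=\hat n-\hat m$ has integer spectrum, $S$ multiplies $\psi_m$ by $s_m\epsilon/2$, and $D_m=e^{is_m\eta x}$. The hopping $W$ is self-adjoint, with $\|W\|\le\Omega$. Let $\Pi$ be the projector onto $p=0$, that is, onto $m=n$. By Eq.~(\ref{FC}),
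\begin{equation}\label{PKP}
\Pi K\Pi=J_s ,
\end{equation}
and we regard $\varphi$ as a vector in the range of $\Pi$.

The on-site energies $\nu p+m$ come close to $\lambda$ only when $m$ is close to one of $0,\nu,2\nu,\dots$. The first of these resonant regions holds the low levels of the NQRM. The others are the multiphonon resonances that could destroy the blockade. We cut the chain halfway between them, at
\begin{equation}
c_j=\lfloor(j+\tfrac12)\nu\rfloor,\qquad j=0,1,2,\dots,
\end{equation}
and define the boxes $\Lambda_0=\{m\le c_0\}$ and $\Lambda_{j+1}=\{c_j<m\le c_{j+1}\}$. We write $K[\Lambda]$ for the restriction of $K$ to a box, and $K_L$ for its restriction to $m\le c_L$. These operators have discrete spectrum, since their diagonal entries tend to $+\infty$. Vectors on a part of the chain are extended by zero.

Isolating sparse resonant boxes, and controlling them through the motion of their eigenvalues, is an idea from localization theory~\cite{Wegner,FS} that has been used for Floquet problems in related forms~\cite{DSV,Wang}. In our case no hierarchy of length scales is needed, because tunneling between boxes weakens quickly along the chain. This rests on the decay of the couplings~(\ref{FC}). A sharper decay estimate appears in Ref.~\cite{LiangLuo}, but the following one is enough and has a short proof.

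\begin{lemma}\label{L1}
For all $n$ and $n'$, $|\langle n|e^{\pm i\eta x}|n'\rangle|^2\le C(1+n)^{-1/4}$.
\end{lemma}

\textit{Proof.} With $D=e^{\pm i\eta x}$, the numbers in question are the Fourier coefficients of $F(\theta)=\langle n|De^{i\theta\hat n}D^\dag|n\rangle$. Up to a phase, $De^{i\theta\hat n}D^\dag e^{-i\theta\hat n}$ is a displacement operator of squared amplitude $y=4\eta^2\sin^2(\theta/2)$. Hence $|F(\theta)|=e^{-y/2}|L_n(y)|$. For $n\ge1$ and $y$ in a bounded interval of the positive axis, $|L_n(y)|\le C(ny)^{-1/4}$ (Theorem 7.6.4 of Ref.~\cite{Szego}). The claim follows because $|\sin(\theta/2)|^{-1/2}$ is integrable. \hfill$\square$

For real $E$ with $|E-\lambda|\le1$, we introduce the on-site resolvents and detunings
\begin{align}
R_m&=(\nu\hat n-m\omega+s_m\epsilon/2-E)^{-1},\\
d_m&=\dist(m\omega+E-s_m\epsilon/2,\;\nu\mathbb Z).
\end{align}

\begin{lemma}\label{L2}
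If $m\ge1$, $m'=m\pm1$ and $d_md_{m'}>0$, then
\begin{equation}\label{RDR}
\|R_mD_mR_{m'}\|\le\frac{C\,m^{-1/8}}{d_m\,d_{m'}} .
\end{equation}
\end{lemma}

\textit{Proof.} The entries of $R_m$ are $R_m(n)=[\nu(n-\xi_m)]^{-1}$, where $\xi_m=(m\omega+E-s_m\epsilon/2)/\nu\ge m/2$. As $d_m\le\nu/2$, we have $\sum_nR_m(n)^2\le C/d_m^2$, and likewise for $m'$. The terms with $n<\xi_m/2$ contribute at most $C/(\nu^2m)$ to this sum. Therefore,
\begin{equation}
\sum_nR_m(n)^2(1+n)^{-1/4}\le C\,m^{-1/4}/d_m^2 .
\end{equation}
With Lemma~\ref{L1}, these two sums bound the Hilbert-Schmidt norm of $R_mD_mR_{m'}$ by the right-hand side of Eq.~(\ref{RDR}). \hfill$\square$

The size of the tunneling is measured by the decreasing sequence
\begin{equation}\label{gamma}
\gamma_j=q^{-q/10}(j+1)^{-q/144}.
\end{equation}
For large $q$, it obeys $\sum_j(j+1)^2\gamma_j\le2q^{-q/10}\le1/2$.

\begin{lemma}\label{L3}
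Let $\psi$ be a normalized eigenvector of $K_L$ whose eigenvalue satisfies $|E-\lambda|\le1$. Then, for $0\le j\le L$,
\begin{equation}\label{cut}
\Omega\|\psi_{c_j}\|\le\gamma_j^2,\qquad \Omega\|\psi_{c_j+1}\|\le\gamma_j^2 .
\end{equation}
\end{lemma}

\textit{Proof.} Consider the window $|m-(j+\frac12)\nu|\le\nu/4$. In it, $m\ge(j+1)q/4$. Since $m\omega=m\nu-m$, we also have $d_m\ge\nu/4-C\ge\nu/5$. For $m\le c_L$, the eigenvalue equation reads
\begin{equation}
\psi_m=-\frac{\Omega}{2}R_mD_m(\psi_{m-1}+\psi_{m+1}),
\end{equation}
while $\psi_m=0$ for $m>c_L$. We insert this equation once into itself and use Lemma~\ref{L2}. Whenever $m$ and $m\pm1$ lie in the window, this gives
\begin{equation}\label{step}
\|\psi_m\|\le q^{-2}(j+1)^{-1/8}\max_{|m''-m|\le2}\|\psi_{m''}\| ,
\end{equation}
where the spare factor $q^{-1/8}$ has absorbed the constants. Starting from $c_j$ or $c_j+1$, we can apply Eq.~(\ref{step}) $\lfloor q/8\rfloor\ge q/9$ times within the window. The resulting bound is $q^{-2q/9}(j+1)^{-q/72}$, which is below $\gamma_j^2/\Omega$ for large $q$. \hfill$\square$

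\section{Construction of the Floquet States}\label{S5}

We first find an eigenvalue of $K_0$ near $\lambda$. The equation $J_s\varphi=\lambda\varphi$ implies $\|\hat m\varphi\|=\|\hat n\varphi\|\le C$. We set
\begin{equation}
u=\varphi+\varphi',\qquad \varphi'=-(\nu\hat p)^{-1}(1-\Pi)W\varphi .
\end{equation}
As $W$ shifts $m$ by one unit, $\|\varphi'\|+\|\hat m\varphi'\|\le C/\nu$. Equations~(\ref{K}) and (\ref{PKP}) then give
\begin{equation}
\|(K-\lambda)u\|=\|(\hat m+S+W-\lambda)\varphi'\|\le C/\nu .
\end{equation}
The part of $u$ with $m>c_0$ has norm at most $\|\hat mu\|/c_0\le C/\nu$. Restricting $u$ to $\Lambda_0$ thus changes its norm, and the residual on $\Lambda_0$, by $O(1/\nu)$. It follows that $K_0$ has an eigenvalue $E_0$ with $|E_0-\lambda|\le C/\nu$.

We continue box by box. Let $\psi^{(j)}$ be a normalized eigenvector of $K_j$ with eigenvalue $E_j$. The vector $(K-E_j)\psi^{(j)}$ lives on the single site $c_j+1$, and Lemma~\ref{L3} yields
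\begin{equation}\label{res}
\|(K-E_j)\psi^{(j)}\|\le\gamma_j^2 .
\end{equation}
Hence $K_{j+1}$ has an eigenvalue within $\gamma_j^2$ of $E_j$. We choose one and call it $E_{j+1}$. For all $L\ge j$,
\begin{equation}\label{drift}
|E_L-E_j|\le\sum_{i\ge j}\gamma_i^2\le\frac{\gamma_j}{2},\qquad |E_L-\lambda|\le\frac{C}{\nu}.
\end{equation}
In particular, Lemma~\ref{L3} applies at every step, and the sequence $E_j(\nu)$ is defined for every large $\nu$.

The eigenvectors could still move into a distant box. To prevent this, we impose the nonresonance conditions
\begin{equation}\label{NR}
\dist\big(E_j,\spec K[\Lambda_{j+1}]\big)\ge\gamma_j ,
\end{equation}
and define $\mathcal B$ as the set of $\nu\ge q_0$ for which at least one of them fails.

\begin{lemma}\label{L4}
If Eq.~(\ref{NR}) holds for all $j<L$, then $\psi=\psi^{(L)}$ satisfies, with a suitable phase,
\begin{equation}\label{conc}
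\|\hat m\psi\|\le C,\quad \|\hat p\psi\|\le\frac{C}{\nu},\quad \|\psi-\varphi\|\le\frac{C}{\nu}.
\end{equation}
\end{lemma}

\textit{Proof.} Let $j<L$. When $K[\Lambda_{j+1}]-E_L$ acts on the restriction $\psi|_{\Lambda_{j+1}}$, only the two hopping terms across the cuts remain. By Lemma~\ref{L3}, their total norm is at most $\gamma_j^2$. By Eqs.~(\ref{drift}) and (\ref{NR}), the inverse of $K[\Lambda_{j+1}]-E_L$ has norm at most $2/\gamma_j$. Thus,
\begin{equation}\label{tail}
\|\psi|_{\Lambda_{j+1}}\|\le2\gamma_j .
\end{equation}

Next, the eigenvalue equation shows that $\|(\nu\hat p+\hat m)\psi\|\le C$. On $\Lambda_0$ we have $|\nu p+m|\ge|m|$. This is clear for $0\le m\le\nu/2$, and for $m<0$ it follows from $p\ge|m|$. On $\Lambda_{j+1}$ we have $m\le(j+2)(q+1)$ and use Eq.~(\ref{tail}). Summing over the boxes gives $\|\hat m\psi\|\le C$, and consequently $\nu\|\hat p\psi\|\le C$.

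Since $p$ is an integer, $\|(1-\Pi)\psi\|\le\|\hat p\psi\|\le C/\nu$. Finally, Eq.~(\ref{PKP}) gives
\begin{equation}
(J_s-E_L)\Pi\psi=\Pi(K-E_L)\psi-\Pi W(1-\Pi)\psi .
\end{equation}
Together with Eqs.~(\ref{res}) and (\ref{drift}), this implies $\|(J_s-\lambda)\Pi\psi\|\le C/\nu$. The part of $\Pi\psi$ orthogonal to $\varphi$ therefore has norm at most $C/(\nu\Delta)$, which proves the last bound. \hfill$\square$

We now return to the time domain. Let $\psi$ obey Eq.~(\ref{conc}), and let $(K-E)\psi$ be supported on at most one site. The bound on $\hat m\psi$ makes the series~(\ref{Psi}) absolutely convergent. In $\chi(t)=e^{i\omega t\hat n}\Psi(t)$, the components of $\psi$ with a given $p$ carry the phase $e^{ip\omega t}$. The Cauchy-Schwarz inequality, with $\sum_{p\ne0}p^{-2}=\pi^2/3$, gives
\begin{equation}\label{micro}
\|\chi(t)-\varphi\|\le\|\psi-\varphi\|+\frac{\pi}{\sqrt3}\|\hat p\psi\|\le\frac{C}{\nu}.
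\end{equation}
We apply Duhamel's formula to the partial sums of Eq.~(\ref{Psi}), whose extra boundary terms tend to zero, and obtain
\begin{equation}\label{Duh}
\|U(t)\chi(0)-e^{-iEt}\chi(t)\|\le|t|\,\|(K-E)\psi\| .
\end{equation}
Equations~(\ref{micro}) and (\ref{Duh}) bound $\|U(t)\varphi-e^{-iEt}\varphi\|$ by $C/\nu+|t|\,\|(K-E)\psi\|$.

For $L=0$, Lemma~\ref{L4} needs no condition on $\nu$. Taking $\psi=\psi^{(0)}$ and $E=E_0$, with $\gamma_0^2=q^{-q/5}$, proves part (a) of Theorem~\ref{T1}.

If $\nu\notin\mathcal B$, Lemma~\ref{L4} holds for all $L$ with the same constant. The energies $E_L$ converge to some $E$, and a subsequence of $\psi^{(L)}$ converges weakly to some $\psi$. The bounds~(\ref{conc}) pass to weak limits, so $\psi\neq0$. The graph of the self-adjoint operator $K$ is weakly closed, so Eq.~(\ref{res}) gives $K\psi=E\psi$. The right-hand side of Eq.~(\ref{Duh}) then vanishes, which proves part (b).

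\section{Resonant Trap Frequencies}\label{S6}

It remains to show that $\mathcal B$ is small. The reason is that $E_j$ hardly depends on $\nu$, while the nearby levels of a distant box sweep past it at a rate of order one or larger.

We fix $q$, and let $\mathcal B_j$ be the set of $\nu\in[q,q+1)$ for which Eq.~(\ref{NR}) first fails at the index $j$. We divide $[q,q+1)$ into at most $2j+4$ intervals on which $c_j$ and $c_{j+1}$ are constant. Let $\nu<\nu'$ be two points of $\mathcal B_j$ in one such interval, and let primes denote quantities evaluated at $\nu'$. The operators $K_j$ and $K_j'$ have the same domain and differ by $(\nu'-\nu)\hat p$. Their eigenvectors $\psi=\psi^{(j)}$ and $\psi'$ therefore satisfy
\begin{equation}
(E_j'-E_j)\langle\psi|\psi'\rangle=(\nu'-\nu)\langle\psi|\hat p|\psi'\rangle .
\end{equation}
Lemma~\ref{L4} applies to both of them, so $|\langle\psi|\psi'\rangle|\ge1/2$ and
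\begin{equation}\label{Lip}
|E_j'-E_j|\le C(\nu'-\nu)/q .
\end{equation}

On the box $\Lambda_{j+1}$, we consider the operator
\begin{equation}
A(\nu)=\frac{K[\Lambda_{j+1}]-E_j}{\nu}=\hat p+\frac{Q-E_j}{\nu},
\end{equation}
where $Q$ is the restriction of $\hat m+S+W$. This restriction is bounded and is the same at $\nu$ and $\nu'$. Since $m>q/2$ on the box, $Q-E_j\ge q/3$. Using Eq.~(\ref{Lip}), we find the operator inequality
\begin{align}
A(\nu)-A(\nu')&=(Q-E_j)\frac{\nu'-\nu}{\nu\nu'}+\frac{E_j'-E_j}{\nu'}\nonumber\\
&\ge\frac{\nu'-\nu}{4q}.
\end{align}
By the min-max principle, the same inequality holds for each of the increasingly ordered eigenvalues $\alpha_1,\alpha_2,\dots$ of $A$.

A point $\nu\in\mathcal B_j$ has $|\alpha_k(\nu)|<\gamma_j/q$ for some $k$. Two points of the same interval that share the index $k$ are thus less than $8\gamma_j$ apart. Moreover, $A\ge\hat p$ and $\alpha_k<1$, so $k$ cannot exceed the number of basis states of the box with $p\le0$. This number is $\sum_{m\in\Lambda_{j+1}}(m+1)\le Cq^2(j+1)$. Adding over $k$, over the intervals and over $j$, we cover $\mathcal B\cap[q,q+1)$ by intervals of total length at most
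\begin{equation}
Cq^2\sum_{j\ge0}(j+1)^2\gamma_j\le Cq^2q^{-q/10}\le q^{-q/11}.
\end{equation}
This is the bound stated in Theorem~\ref{T1}.

For part (c), let $\nu$ be an integer and $|E-\lambda|\le\kappa/2$. Then $d_m\ge\kappa/2$ for every $m$. On a box $\Lambda_{j+1}$, let $R$ be the direct sum of the $R_m$, and let $W$ be restricted to the box. Lemma~\ref{L2} gives $\|RWR\|\le Cq^{-1/8}/\kappa^2$, so $\|(WR)^2\|<1$ for large $q$. It follows that
\begin{equation}
K[\Lambda_{j+1}]-E=(1+WR)R^{-1}
\end{equation}
is invertible. The spectrum of every such box thus avoids $[\lambda-\kappa/2,\lambda+\kappa/2]$. Its distance from $E_j$ is at least $\kappa/2-C/\nu\ge\gamma_j$, so all the conditions~(\ref{NR}) hold. This completes the proof of Theorem~\ref{T1}.

\section{Conclusions}

We have shown that the motional blockade of the NQRM is a property of the driven ion itself, and does not depend on the vibrational RWA. For generic couplings in any regime, the population that crosses the barrier in either direction stays of order $(\Omega/\nu)^2$ at all times, and no better order is possible. This holds outside a superexponentially small set of large ratios $\nu/\omega^{\rm R}$, and for all large ratios during superexponentially long times. We have also found that a slightly miscalibrated LD parameter causes no accumulating leakage, and that integer ratios are safe under an explicit condition on the NQRM spectrum.

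Our statements concern the closed system of Eq.~(\ref{H}), with one motional mode and the optical RWA, and do not include heating or dephasing. They are asymptotic in $\nu/\omega^{\rm R}$. We have not optimized or evaluated the constants, which depend on $N$ and on the level spacings, so the bounds do not yet give numbers for a specific experiment. Whether the blockade actually fails at some of the excluded frequencies also remains open.

\end{document}
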